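# The Akbulut cork is a cork of $\mathbf{CP}^2\#4\overline{\mathbf{CP}^2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct embeddings of the Akbulut cork in $\mathbf{CP}^2\#k\overline{\mathbf{CP}^2}$, for every $k\ge4$, whose twists give infinitely many smooth structures. This lowers from $9$ to $5$ the smallest second Betti number of a standard simply connected closed 4-manifold with a known explicit cork.

## 1. Introduction

Write $P_k=\mathbf{CP}^2\#k\overline{\mathbf{CP}^2}$. Let $C$ be a compact contractible 4-manifold with an involution $f$ of its boundary. An embedding $C\subset X$ is *effective* if removing $C$ and regluing it by $f$ changes the diffeomorphism type of $X$. We then call $(C,f)$ a *cork of $X$*. By Freedman's theorem, the homeomorphism type does not change.

Every exotic pair of simply connected closed 4-manifolds is related by some cork twist [CFHS, M], but few explicit corks of small manifolds are known.

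- Akbulut [A2] found a cork of $P_9$, where $b_2=10$. See also [LLP].
- Akbulut and Yasui [AY] found a cork of a nonstandard manifold with $b_2=9$.
- Wakamaki [W] asked for explicit corks of standard manifolds with $b_2\le9$. He proved that the Akbulut–Yasui cork $W_2$ is a cork of $P_8$, where $b_2=9$.

To my knowledge, Wakamaki's bound is the best so far. We improve it using Akbulut's original cork $(W,f)$ [A1], denoted $W_1$ in [AY].

**Theorem 1.** *For every $k\ge4$ there are embeddings $i_q\colon W\to P_k$, $q\in\mathbb Z$, whose cork twists realize infinitely many diffeomorphism types. For $k=4$, the twist along $i_1$ is a minimal symplectic manifold. In particular, the Akbulut cork is a cork of $\mathbf{CP}^2\#4\overline{\mathbf{CP}^2}$.*

This answers Wakamaki's problem for $b_2=5,6,7,8$ with a single cork. Our method does not reach $P_2$ and $P_3$, which also have exotic smooth structures [AP].

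We construct manifolds $X_{p,q}$ by surgery on two tori in a genus two Lefschetz fibration over $T^2$, and prove three things:

1. $X_{1,q}$ is an Akbulut cork twist of $X_{0,q}$ (Sections 2–4).
2. $X_{0,q}$ is diffeomorphic to $P_4$ (Section 5).
3. The $X_{1,q}$ have unbounded Seiberg–Witten invariants (Section 6).

The building block is Xiao's genus two fibration [X]. Baykur and Korkmaz [BK] used such a fibration, with Luttinger surgeries, to construct an exotic $P_4$. The idea that degenerate surgeries return the standard manifold comes from Fintushel and Stern [FS]. Gompf [G2] used vanishing cycles to realize certain torus surgeries by twists of other corks. The main new ingredients here are Proposition 3 and the disc and sphere of Lemma 6.

All manifolds are smooth and oriented, and $\nu$ denotes a tubular neighbourhood. Our reference for handle calculus and Lefschetz fibrations is [GS].

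## 2. Torus surgery and the Akbulut cork

Let $\sigma_j$ be the right-handed half twist. Let $L(l,m,n)$ be the plat closure of the 4-braid $\sigma_2^l\sigma_1^m\sigma_2^n$, read downwards. For even exponents it has two unknotted components: $L_1$, containing the left caps, and $L_2$, containing the right caps.

The link $L(4,-2,-2)$ is the Mazur link, with Conway form $C(4,2,-2)=C(4,1,2)$; see [PX, §4]. Putting a dot on one component and framing $0$ on the other gives $W$. The involution $f$ is induced by the symmetry exchanging the components. Thus twisting by $f$ exchanges the dot and the zero.

We use three standard facts.

- Filling a $T^3$ boundary by $T^2\times D^2$ is determined by the *slope*, the primitive class in $H_1(T^3)$ that is killed.
- The Borromean rings with two dots and one zero describe $T^2\times D^2$. Their meridians $\mu_1,\mu_2,\mu_3$ are the coordinate circles of $T^3$, and the slope is the meridian of the undotted component.
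- Surgery on a circle in a simply connected nonspin 4-manifold gives its connected sum with $S^2\times S^2$ [GS, Propositions 5.2.3 and 5.2.4].

**Lemma 2** (cf. [BS]). *Let $V,V'$ be fillings of the same manifold along two slopes that extend to a basis of $H_1(T^3)$. If both are simply connected and nonspin, then $V\#S^2\times S^2\cong V'\#S^2\times S^2$.*

*Proof.* Describe the two fillings by the same Borromean rings, with dots on components $1,3$ and $2,3$ respectively. A circle surgery turns either diagram into the one with only component $3$ dotted. ∎

A straight circle in $T^3$ has a *product framing*, given by a constant normal vector.

**Proposition 3.** *Let $T\subset Z$ be a torus with neighbourhood $\nu T=S^1\times S^1\times D^2$. Let $a,d,\mu$ be the coordinate circles of its boundary, with $\mu$ the meridian. Suppose that:*

1. *$a$ bounds a disc $D$ outside $\nu T$, which is the core of a 2-handle attached with framing $-1$ relative to the product framing;*
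2. *an embedded sphere $O$ of square $-3$ misses $D$ and meets $\nu T$ in exactly one normal disc.*

*Let $Z_p$ be the surgery on $T$ with slope $d+p\mu$. Then $Z_1$ is obtained from $Z_0$ by twisting an embedded copy of $(W,f)$.*

*Proof.* Let $N_p\subset Z_p$ be the union of the new $T^2\times D^2$ with neighbourhoods of $D$ and $O\setminus\nu T$. These neighbourhoods are 2-handles attached along $a$ and $\mu$, with framings $-1$ and $-3$ relative to the product framings. We compare $N_0$ and $N_1$ relative to their common boundary.

*Step 1: the attaching circles.* Take $L_1\cup L_2=L(2,0,-2)$. Let $L_3$ be a horizontal circle around the first two strands, between the two twist regions. Then $L_1\cup L_2\cup L_3$ is the Borromean rings.

Let $h_0$ be a meridian of $L_3$. Let $h$ be a horizontal circle around the second and third strands, just above $L_3$. Orient the meridians so that $[h]=\mu_1-\mu_2$.

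We claim that $h$ lies, with surface framing $+1$, on a genus one Seifert surface $G$ for $L_3$ that misses $L_1\cup L_2$. Cut the plat at the level of $L_3$ and close the upper half by two cups. Together with $h$, this gives the closed 2-braid $\sigma^2$ and its axis. These are three fibres of the right-handed Hopf fibration.

The ball containing the cups is a regular neighbourhood of an arc joining the two strands in a disc spanning $h$, and $L_3$ is a meridian of this arc. Choose a torus of Hopf fibres that contains $h$, separates the other two fibres, and meets the arc once. Removing the ball from this torus gives $G$. The surface framing is the linking number of two Hopf fibres, namely $+1$. This proves the claim.

Zero surgery on $L_1,L_2$ turns the exterior of $L_3$ into $T_0\times S^1$, where $T_0$ is a one-holed torus and $h_0$ is a circle fibre. The surface $G$ is incompressible there, since its boundary is not nullhomotopic. It is therefore isotopic to a section, and we may choose the product structure so that $G$ is a level.

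After filling $L_3$, the curves $h_0$ and $h$ are thus isotopic to disjoint straight circles in $T^3$. Their product framings are $0$ and $+1$ in the diagram. We may identify
$$a=h_0,\qquad \mu=h,\qquad d=\mu_2,\qquad d+\mu=\mu_1,$$
choosing the sign of $a$ so that orientations agree.

So both $N_0$ and $N_1$ have a dot on $L_3$, framing $-1$ on $h_0$, and framing $-2$ on $h$. In $N_0$, the component $L_1$ is dotted and $L_2$ is 0-framed. In $N_1$ these two labels are exchanged.

*Step 2: cancellation.* The pair $L_3,h_0$ describes a 4-ball, the same in both diagrams. The remaining dotted circle bounds a disc in $S^3$ missing this pair, so it remains an ordinary dotted circle after cancellation. Cancelling inserts a left-handed full twist in the strands through $L_3$. We obtain $L(2,-2,-2)\cup h$, with the labels unchanged.

*Step 3: a slide.* Orient $h$ so that $\operatorname{lk}(h,L_1)=1$. Take a 0-framed parallel of $L_1$, push it radially to touch $h$ at one point, and form the oriented resolution $h'$. This is a slide of $h$ over $L_1$, and it is allowed in both diagrams. The framing of $h'$ is $-2+2=0$.

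If we ignore $L_2$, then $h'$ is the $(1,1)$-cable of the unknot $L_1$. Hence $h'\cup L_1$ is a Hopf link. If instead we ignore $L_1$, then $h'$ is a copy of $L_1$ making one additional right-handed turn around the third strand. Hence
$$h'\cup L_2=L(4,-2,-2).$$

In $N_0$, move the dot from $L_1$ to $h'$. Since they form a Hopf link, this removes and reglues a 4-ball, and does not change $N_0$ relative to its boundary. Now $L_1$ is 0-framed in both diagrams, and the diagrams differ exactly by exchanging the dot and the zero on the Mazur link $h'\cup L_2$. ∎

## 3. A genus two pencil

We need explicit curves in Xiao's fibration, so we construct it directly.

Let $\Lambda=\mathbb Z(1+i)+\mathbb Z(1-i)$ and $E=\mathbb C/\Lambda$. The points of order two are
$$\eta_0=1,\qquad \eta_1=(1+i)/2,\qquad \eta_2=(1-i)/2.$$
The map $\pi\{x,y\}=x+y-\eta_0$ makes $\operatorname{Sym}^2E$ a $\mathbf{CP}^1$-bundle over $E$. We call its fibres *rulings*. Consider the sections and bisections
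$$A_j=\{\{\eta_j,x\}:x\in E\},\qquad B_j=\{\{x,x+\eta_j\}:x\in E\}.$$
They satisfy $A_j\cdot A_l=A_j\cdot B_l=1$ and $B_j\cdot B_l=0$.

Let $\kappa$ be a meromorphic square root on $\mathbb C$ of $(\wp-\wp(\eta_0))/(\wp-\wp(\eta_1))$. It is even, and periodic up to sign. Therefore
$$s=\kappa(x)\kappa(y)\kappa(x-y)$$
is a meromorphic function on $\operatorname{Sym}^2E$. It defines a pencil $C_s$ of arithmetic genus two, with $C_0=A_0+B_0$ and $C_\infty=A_1+B_1$.

The pencil has three transverse base points, $\{\eta_0,\eta_1\}$, $\{\eta_0,\eta_2\}$ and $\{\eta_1,\eta_2\}$. Blowing them up gives
$$R\cong(T^2\times S^2)\#3\overline{\mathbf{CP}^2}.$$
The exceptional spheres $e_1,e_2,e_3$ are sections of $s\colon R\to\mathbf{CP}^1$. Under $\pi$ they lie over $\eta_1,\eta_2,0$ respectively.

The irreducible curve $B_0$ has square zero, so it meets every curve nonnegatively. It meets $C_s$ once, a ruling twice, and every section of $\pi$ an odd number of times. Thus $C_s$ contains neither a ruling nor a multiple section. Since it has degree three over $E$, it is reduced and finite over $E$.

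By Riemann–Hurwitz, the discriminant of $C_s\to E$ has degree two. A singular point of Milnor number $m$, meeting the ruling with multiplicity $n\ge2$, contributes $m+n-1$. Hence each $C_s$ has at most one singular point, and this is a node. So $s$ is a Lefschetz fibration.

The discriminant divisors form a family over $\mathbf{CP}^1$, so they are all linearly equivalent to that of $C_0$, which is $2[0]$. They therefore have the form $[t]+[-t]$. This defines a holomorphic map
$$b\colon\mathbf{CP}^1\to E/\{\pm1\},\qquad b(s)=\pm t.$$
It is nonconstant, because smoothing the node of $C_0$ produces two distinct branch points.

**Lemma 4.** *There are a regular fibre $\Sigma$ and a ruling $F=\pi^{-1}(\xi)$, disjoint from the $e_j$ and meeting $\Sigma$ in three points $r_1,r_2,r_3$, for which $\Sigma$ contains the following curves and arcs.*

**(a)** *Vanishing cycles $v_1,v_2$ for paths $\rho_1,\rho_2$ that meet only at their common initial point. Along these paths $F$ meets every fibre in three distinct points, and the thimbles miss $F\cup e_1\cup e_2\cup e_3$. Each $\pi(v_j)$ is an embedded arc in $E\setminus\{\xi\}$.*

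**(b)** *Simple closed curves $u,g$ such that $u$ crosses each $v_j$ once and $g$ misses $u\cup v_2$. The map $\pi$ embeds $u$ in $E\setminus\{\xi\}$, and $\pi_*[u],\pi_*[g]$ form a basis of $H_1(E)$.*

**(c)** *Disjoint arcs $\beta_j$ from $e_j\cap\Sigma$ to $r_j$, whose union misses $u\cup v_2$ and crosses $v_1$ exactly once.*

**(d)** *An arc $\tau$ that starts on $u$, passes through $r_1,r_2,r_3$, and otherwise misses $u\cup v_1\cup v_2\cup g$.*

*Proof.* Put $t_0=\varepsilon(1+i)$ for a small generic $\varepsilon>0$. Choose $s_0$ near $0$ with $b(s_0)=\pm t_0$, and let $\Sigma=C_{s_0}$.

In the coordinate given by $\pi$, the components of $C_0$ are $E_1=\mathbb C/\Lambda$ and $E_2=\mathbb C/2\mathbb Z[i]$, joined at their origins. As a branched cover of $E$, the surface $\Sigma$ is therefore obtained by slitting both tori along $[-t_0,t_0]$ and gluing crosswise. The point $e_1\cap\Sigma$ is $\eta_1\in E_1$.

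Put $\omega_1=1$, $\omega_2=i$, and $\ell_j=[t_0,\,2\omega_j-t_0]$. These segments embed in $E$, where they meet only at $\pm t_0$ and $\eta_0$. The copies of $\ell_j$ in $E_1$ and $E_2$ form a simple closed curve $v_j\subset\Sigma$.

We use the function $\lambda=\operatorname{Re}+\operatorname{Im}$, with values in $\mathbb R/2\mathbb Z$. Along $\ell_j$ it increases from $2\varepsilon$ to $2-2\varepsilon$. Define
$$u=\{\lambda=\tfrac12\}\subset E_1,\qquad g=\{\operatorname{Re}=\tfrac12\}\subset E_2,\qquad \xi=(1-i)/4.$$
The classes of $u$ and $g$ in $H_1(E)=\Lambda$ are $1-i$ and $2i$. This gives (b).

For (a), move $t$ along the segment from $t_0$ to $\omega_j$, and lift this path through $b$ to a path $\rho_j$ starting at $s_0$. The two lifts are embedded and have disjoint interiors, because this holds for their images in $E/\{\pm1\}$. The fibres are smooth before the terminal points $s_1,s_2$.

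The preimage of $[t,2\omega_j-t]$ in the moving fibre consists of a circle and an arc. The circle starts as $v_j$ and shrinks to a point. Since $v_j$ crosses $u$ once, it is essential, so this point is a node with vanishing cycle $v_j$. The thimble and all the moving branch points lie over $\ell_j$, which misses $\xi,\eta_1,\eta_2,0$.

It remains to check that $s_1\ne s_2$. The normalization of $C_{s_j}$ is a torus covering $E$ with degree three. Its lattice contains $2\omega_j$, because a geodesic of that class in $E_2$ misses $v_j$. An index three subgroup of $\Lambda$ cannot contain both $2$ and $2i$, which span a subgroup of index two. This proves (a).

The set $z=\{\lambda=0\}\subset\Sigma$ is a single circle: it is one circle in each torus, and the slit joins the two. It misses $u\cup v_1\cup v_2$. It contains the three points $r_j$ and the points $e_2\cap\Sigma$, $e_3\cap\Sigma$. It crosses $g$ once, away from the $r_j$.

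The vertical segment from $\eta_1$ to $\eta_1+i$ in $E_1$ ends on $z$, crosses $v_1$ once, and misses $u\cup v_2$. Start $\beta_1$ along this segment, and complete all three arcs disjointly in a thin annulus around $z$. This gives (c).

For (d), follow the horizontal segment from $(3-i)/4\in u$ to $\xi$ in $E_1$. Then continue through the other two points of $F\cap\Sigma$ inside a thin neighbourhood of $z\setminus g$. ∎

## 4. The manifolds $X_{p,q}$

Trivialize $s$ over a small disc $\Delta$ around $s_0$, so that $F$ and the $e_j$ are horizontal. We may take the thimbles to be products there. Choose disjoint discs $\Delta_+,\Delta_-$ in the interior of $\Delta$.

Choose an embedded arc $\delta$ from $\partial\Delta_+$ to $\partial\Delta_-$ that leaves $\Delta$ alongside $\rho_1$, turns around $s_1$, and returns along the other side of $\rho_1$. By Lemma 4(a), transport along $\delta$ can be chosen to preserve $F$ and the $e_j$, and to equal a Dehn twist $\psi$ supported near $v_1$. The sign of this twist will not matter.

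**Lemma 5.** *There is an area-preserving diffeomorphism $\varphi$ of $\Sigma$ such that:*

1. *$\varphi$ is the identity near $u\cup\tau$;*
2. *$\varphi(v_2)$ is isotopic to $\psi(u)$ in $\Sigma\setminus\{r_1,r_2,r_3\}$;*
3. *$\pi_*[\varphi(g)]$ is a multiple of $\pi_*[u]$.*

*Proof.* In a thin neighbourhood of $u\cup v_1$, the curve $\psi(u)$ is isotopic to a curve $w$ that follows $v_1$ and runs once parallel to $u$, on the side opposite $\tau$. Thus $w$ crosses $u$ once and misses $\tau$. Slide its crossing so that $w$ agrees with $v_2$ near $u$.

The complement of $\nu(u\cup\tau)$ is a two-holed torus, in which $v_2$ and $w$ are arcs joining the two boundary circles. A diffeomorphism fixing the boundary carries one arc to the other. This gives (1) and (2).

Now $\varphi(g)$ is a nonseparating curve in the one-holed torus complementary to $\nu(u\cup\tau\cup w)$. The map from the first homology of that torus to $H_1(E)/\mathbb Z\pi_*[u]\cong\mathbb Z$ has a primitive class in its kernel. Composing with a diffeomorphism supported in that torus therefore gives (3). Finally, Moser's theorem makes $\varphi$ area-preserving by an isotopy fixed near $u\cup\tau$. ∎

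Remove $\Sigma\times\operatorname{int}\Delta_\pm$ from $R$. Glue $\Sigma\times\partial\Delta_-$ to $\Sigma\times\partial\Delta_+$ by $\psi^{-1}\varphi$ on the fibre and by a reflection of the circle that matches the ends of $\delta$. The result is a Lefschetz fibration $Y\to T^2$.

Let $T\subset Y$ be the torus over $\delta$ whose fibre curve starts as $\psi^{-1}(u)$ and is transported to $u$. Let $T'=g\times\partial\Delta_-$. These tori are disjoint, since $u\cap g=\emptyset$.

We also need a second description of $Y$. Extend the trivialization over $\Delta_-$, by transport, to a thin disc neighbourhood of $\Delta_+\cup\delta\cup\Delta_-$. In this trivialization $F$ is still horizontal and the gluing map is $\varphi$. Hence $Y$ is the fibre sum
$$Y=R\,\#_\Sigma\,(M\times S^1),\qquad M=\Sigma\times[0,1]/(x,1)\sim(\varphi(x),0).\tag{$*$}$$
With $S^1\subset\mathbb C$, the sum is taken along $\Sigma_*=\Sigma\times\{\frac12\}\times\{-1\}$, and
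$$T=(u\times[0,1]/{\sim})\times\{1\},\qquad T'=(g\times\{1\})\times S^1.$$

Give both tori their product framings in $M\times S^1$, and call their meridians $\mu,\mu'$. Let $d$ be the $[0,1]$-circle of $T$, and let $c$ be the $S^1$-circle of $T'$.

**Definition.** $X_{p,q}$ is obtained from $Y$ by surgery on $T$ with slope $d+p\mu$ and on $T'$ with slope $c+q\mu'$.

All these manifolds have Euler characteristic $7$ and signature $-3$.

**Lemma 6.** *The torus $T\subset Y\setminus\nu T'$ satisfies the hypotheses of Proposition 3, with $a=u$. Consequently $X_{1,q}$ is an Akbulut cork twist of $X_{0,q}$.*

*Proof.* We use the first description of $Y$.

*The sphere.* Remove from $F\cup e_1\cup e_2\cup e_3$ the six discs over $\Delta$, and add the three tubes $\beta_j\times\partial\Delta$. This tubes four disjoint spheres together into a sphere $O$ of square $-3$. It has no points over $\operatorname{int}\Delta$, so it lies in $Y\setminus\nu T'$.

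The torus $T$ can meet $O$ only over the two points of $\delta\cap\partial\Delta$. Its fibre curves there are $u$ and $\psi^{-1}(u)$. By Lemma 4(b,c), the first misses the arcs $\beta_j$, and the second crosses their union once. Thus $O$ meets $T$ transversely in one point.

*The disc.* Follow the thimble from $s_2$ along $\rho_2$ to $\partial\Delta$. Continue it, with fibre curve $v_2$, over an arc in $\Delta$ that reaches $\partial\Delta_-$ and avoids $\delta\cup\Delta_+$. After crossing the gluing circle, it emerges from $\partial\Delta_+$ with fibre curve $\psi^{-1}\varphi(v_2)$. By Lemma 5(2), this curve is isotopic to $u$.

The arc just chosen, the disc $\Delta_-$, and the last segment of $\delta$ together cut $\Delta$ into two discs. One of these contains $\Delta_+$ and the first segment of $\delta$. We can therefore continue the path inside that disc, without crossings, until it reaches the last segment of $\delta$. Over this continuation, isotope the fibre curve to $u$.

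The result is an embedded disc $D$ meeting $T$ only in its boundary $u$. It misses $T'$ because $v_2\cap g=\emptyset$, and it misses $O$ by Lemma 4(a,c). It is a Lefschetz thimble, so its framing is $-1$ relative to the fibre framing. On $\partial\nu T$, the fibre framing is the product framing. ∎

**Lemma 7.** *The group $\pi_1(Y\setminus(T\cup T'))$ is free abelian on $c,d$, and both meridians are trivial in it. Hence every $X_{p,q}$ is simply connected.*

*Proof.* The section $e_1$ kills the meridian of $\Sigma$, so $\pi_1(R\setminus\nu\Sigma)=H_1(E)$. By Lemma 4(b), $\pi_1(\Sigma)$ maps onto this group.

Put $M^\circ=M\setminus\nu(g\times\{1\})$. By $(*)$ and van Kampen's theorem, $\pi_1(Y\setminus T')$ is the quotient of $\pi_1(M^\circ\times S^1)$ by the normal closure of $\ker(\pi_1\Sigma\to H_1E)$. Since $\Sigma\setminus g$ is connected, it is generated by the fibre group and the commuting elements $c,d$. The image of the fibre group is abelian and generated by $u,g$.

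Every loop in $\Sigma\setminus g$ is freely homotopic in $M^\circ$ to its image under $\varphi$. Applying this to $v_2$ kills $u$, because $\pi_*[v_2]=0$ and $\pi_*[\varphi(v_2)]=\pm\pi_*[u]$. Applying it to a parallel of $g$ then kills $g$, by Lemma 5(3).

So projection to the base gives an isomorphism $\pi_1(Y\setminus T')\to\pi_1(T^2)$. In particular $\mu'$ is trivial. The sphere $O$ shows that $\mu$ is trivial in the complement of both tori, so removing $T$ does not change the group. The two surgeries then kill $d$ and $c$. ∎

## 5. The manifolds $X_{0,q}$ are standard

Throughout this section we use the description $(*)$.

**Lemma 8.** $X_{0,0}\cong P_4$.

*Proof.* We first show that $X_{0,0}$ is obtained from $R$ by surgery on two circles.

Surgery on $T'$ with slope $c$ turns $M\times S^1$ into
$$(M^\circ\times S^1)\cup(\partial M^\circ\times D^2)=\partial(M^\circ\times D^2).$$
Divide the base circle of $M$ into $J=[\frac14,\frac34]$ and the complementary interval $J'$. Then
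$$M^\circ=(\Sigma\times J)\cup((\Sigma\setminus\nu g)\times J').$$
Let $K=(\Sigma\times J)\cup(\nu u\times J')\subset M^\circ$.

The classes of $u$ and $g$ are independent, so $\Sigma\setminus(u\cup g)$ is connected. Hence $\Sigma\setminus\nu g$ is obtained from the annulus $\nu u$ by adding two bands, and $M^\circ$ is obtained from $K$ by adding two 2-handles. It follows that $\partial(M^\circ\times D^2)$ is obtained from $\partial(K\times D^2)$ by surgery on two circles, both disjoint from $T\cup\Sigma_*$.

Next we perform the surgery on $T$ in $\partial(K\times D^2)$. Choose an annulus $u\times I$, slightly larger than $\nu u$, on which $\varphi$ is the identity. The manifold $K\times D^2$ is $\Sigma\times D^3$ with the product of $u$ and a 4-dimensional 1-handle attached over this annulus. Its boundary is therefore obtained from $\Sigma\times S^2$ by replacing $u\times(I\times S^2)$ with
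$$u\times\big((I\times S^2)\#(S^1\times S^2)\big).$$

Here $T=u\times d$, and $d$ runs once over the 1-handle. Surgery on $T$ with slope $d$ is the product of $u$ with an integral Dehn surgery on $d$. This surgery cancels the handle and restores $I\times S^2$ relative to its boundary.

The surface $\Sigma_*$ meets this region in the product of $u$ with an arc joining the two ends of $I\times S^2$. By the classical light bulb trick, the arc is isotopic to a product arc, relative to its endpoints. So the surgered pair is $(\Sigma\times S^2,\Sigma\times\mathrm{pt})$. Fibre sum with this pair leaves $R$ unchanged, and only the two circle surgeries remain.

By Lemma 7, the two circles form a basis of $\pi_1(R)=\mathbb Z^2$. Homotopic links in a 4-manifold are isotopic. We may thus take the circles to be the two coordinate circles, for suitable coordinates on $T^2$, in the summand $T^2\times S^2=\partial(T^2\times D^3)$ of $R$.

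With any framings, 2-handles attached along them cancel both 1-handles of $T^2\times D^3$. One 0-handle and one 2-handle remain, so the new boundary is an $S^2$-bundle over $S^2$. Its connected sum with $3\overline{\mathbf{CP}^2}$ is $P_4$. ∎

**Proposition 9.** *$X_{0,q}\cong P_4$ for every $q$.*

*Proof.* We construct a sphere $\widehat F$ of square zero with simply connected complement. It will lie outside $\nu T'$, in the part common to all the $X_{0,q}$.

*Construction.* Prolong $\tau$ slightly across $u$. Since $\varphi$ fixes $\tau$, the manifold $M\times S^1$ contains the product of the annulus $\tau\times S^1$ with the circle $d$. This 3-manifold misses $T'$ and meets $T$ in $\{o\}\times d$, where $o=(\tau\cap u,1)$. After surgery on $T$ with slope $d$, the $d$-circles over the points of $\partial\nu(o)$ bound disjoint discs.

In the annulus, break each circle $\{r_j\}\times S^1$ near $1\in S^1$ and lead both ends to $\partial\nu(o)$. Doing this in nested order gives three disjoint arcs. Their products with $d$, capped by the discs just described, are disjoint spheres $S_1,S_2,S_3$.

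These spheres have square zero, since they lie in an oriented hypersurface. Each $S_j$ is horizontal near $\Sigma_*$ and meets it only at $r_j$. It meets $M\times\{-1\}$ only in $\{r_j\}\times d$.

In the fibre sum, the three discs $S_j\setminus\nu\Sigma_*$ cap off $F\setminus\nu\Sigma$. The result is a sphere $\widehat F$ of square $F^2+\sum S_j^2=0$.

*The complement.* The section $e_1$ misses $F$, so
$$\pi_1(R\setminus(\nu\Sigma\cup F))\cong\pi_1(E\setminus\{\xi\}).$$
This group is free of rank two, and the meridian of $F$ is a commutator in it. By Lemma 4(a,b), the loops $v_1,v_2$ are trivial and $u$ belongs to a free basis. By Lemma 5(2), $\varphi(v_2)$ is conjugate to $u^{\pm1}$.

Moving $v_2$ once around $M\times\{-1\}$ gives a free homotopy from $v_2$ to $\varphi(v_2)$ that misses $T$, $T'$ and the $S_j$. Hence $u$ is trivial in $X_{0,q}\setminus\widehat F$, and the image of the free group there is cyclic. The meridian of $\widehat F$ is therefore trivial. By Lemma 7, $X_{0,q}\setminus\widehat F$ is simply connected.

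*Conclusion.* Surger $\widehat F$ to obtain a manifold $V_q$. It is simply connected, and it is nonspin because its signature is $-3$. Reversing the surgery gives $X_{0,q}\cong V_q\#S^2\times S^2$.

The manifolds $V_q$ and $V_{q+1}$ are fillings of one manifold along $c+q\mu'$ and $c+(q+1)\mu'$. Together with $g$, these slopes form a basis of $H_1(T^3)$. Lemma 2 gives $X_{0,q}\cong X_{0,q+1}$, and Lemma 8 completes the proof. ∎

## 6. Proof of Theorem 1

By Lemma 6 and Proposition 9, there are embeddings $i_q\colon W\to P_4$ whose twists are the manifolds $X_{1,q}$. Blowing up outside $W$ gives embeddings in $P_k$ whose twists are $X_{1,q}\#(k-4)\overline{\mathbf{CP}^2}$. It remains to identify these as exotic.

Give $M\times S^1$ the sum of the area forms of the fibre and the base. Then $T$ and $T'$ are Lagrangian, and their product framings are their Lagrangian framings. The surface $R$ is Kähler and $\Sigma$ is a complex curve in it. So $(*)$ is a symplectic sum [G1], and $X_{1,1}$ is obtained from $Y$ by two Luttinger surgeries.

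**Minimality.** Usher [U] proved that a symplectic sum along surfaces of positive genus is minimal if neither summand contains a symplectic $(-1)$-sphere disjoint from the surface, and neither is an $S^2$-bundle with the surface as a section.

The manifold $M\times S^1$ is aspherical, and $R$ is not an $S^2$-bundle. Every spherical class of square $-1$ in $R$ has the form $n[F]\pm[e_j]$, and its intersection with $\Sigma$ is $3n\pm1\ne0$. Hence $Y$ is minimal.

Luttinger surgery preserves minimality, and a minimal symplectic 4-manifold contains no smoothly embedded $(-1)$-sphere [HL, §3.1]. Thus $X_{1,1}$ is minimal symplectic and is not diffeomorphic to $P_4$. In particular, $i_1$ is effective.

**Infinitely many types.** We use the following result [FS, Theorem 1 and its proof]; see also [FPS].

> Let a closed symplectic 4-manifold $Y$ contain $b_1(Y)>0$ disjoint, homologically primitive Lagrangian tori. Suppose each carries a simple loop, and that these loops span $H_1(Y;\mathbb R)$. On all tori but the last, perform $\pm1$ Luttinger surgery along the loop. On the last, use the slope given by the Lagrangian pushoff of the loop plus $q$ meridians. Then the Seiberg–Witten invariants of the resulting manifolds are unbounded as $q$ ranges over $\mathbb Z$.

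By Lemma 7, the loops $d,c$ form a basis of $H_1(Y)$. Both tori are primitive, since their meridians are nullhomologous in their complements. Hence the manifolds $X_{1,q}$ have unbounded Seiberg–Witten invariants. By the blow-up formula, so do the manifolds $X_{1,q}\#(k-4)\overline{\mathbf{CP}^2}$ for each fixed $k\ge4$.

On any one simply connected closed manifold with $b^+=1$, these invariants are bounded over all $\mathrm{spin}^c$ structures and chambers. Indeed, only finitely many are nonzero for a fixed metric and perturbation, and wall crossing changes each by at most one. The twists along the $i_q$ therefore realize infinitely many diffeomorphism types. ∎

## References

[A1] S. Akbulut, *A fake compact contractible 4-manifold*, J. Differential Geom. 33 (1991).

[A2] S. Akbulut, *The Dolgachev surface*, Comment. Math. Helv. 87 (2012).

[AP] A. Akhmedov and B. D. Park, *Exotic smooth structures on small 4-manifolds with odd signatures*, Invent. Math. 181 (2010).

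[AY] S. Akbulut and K. Yasui, *Corks, plugs and exotic structures*, J. Gökova Geom. Topol. 2 (2008).

[BK] R. İ. Baykur and M. Korkmaz, *Small Lefschetz fibrations and exotic 4-manifolds*, Math. Ann. 367 (2017).

[BS] R. İ. Baykur and N. Sunukjian, *Round handles, logarithmic transforms and smooth 4-manifolds*, J. Topol. 6 (2013).

[CFHS] C. Curtis, M. Freedman, W.-C. Hsiang and R. Stong, *A decomposition theorem for h-cobordant smooth simply-connected compact 4-manifolds*, Invent. Math. 123 (1996).

[FPS] R. Fintushel, B. D. Park and R. Stern, *Reverse engineering small 4-manifolds*, Algebr. Geom. Topol. 7 (2007).

[FS] R. Fintushel and R. Stern, *Pinwheels and nullhomologous surgery on 4-manifolds with $b^+=1$*, Algebr. Geom. Topol. 11 (2011); arXiv:1004.3049.

[G1] R. Gompf, *A new construction of symplectic manifolds*, Ann. of Math. 142 (1995).

[G2] R. Gompf, *Infinite order corks*, Geom. Topol. 21 (2017).

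[GS] R. Gompf and A. Stipsicz, *4-Manifolds and Kirby Calculus*, Amer. Math. Soc., 1999.

[HL] C.-I. Ho and T.-J. Li, *Luttinger surgery and Kodaira dimension*, arXiv:1108.0479.

[LLP] A. S. Levine, T. Lidman and L. Piccirillo, *New constructions and invariants of closed exotic 4-manifolds*, arXiv:2307.08130.

[M] R. Matveyev, *A decomposition of smooth simply-connected h-cobordant 4-manifolds*, J. Differential Geom. 44 (1996).

[PX] J. Patwardhan and Z. Xiao, *Generalized Mazur patterns and immersed Heegaard Floer homology*, arXiv:2404.14578.

[U] M. Usher, *Minimality and symplectic sums*, Int. Math. Res. Not. (2006).

[W] Y. Wakamaki, *A cork of the rational surface with the second Betti number 9*, arXiv:2307.16454.

[X] G. Xiao, *Surfaces fibrées en courbes de genre deux*, Lecture Notes in Math. 1137, Springer, 1985.
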